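\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{c_{\mathbb{H}}}
\newcommand{\area}{\mathrm{area}_{\omega}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\set}[2]{\left\{{#1}\mid{#2}\right\}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\title{A non-squeezing theorem for weakly closed symplectic images of the Hilbert ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a symplectomorphism of a Hilbert ball with uniformly continuous differential satisfies Gromov's non-squeezing inequality whenever its image is weakly closed. Abbondandolo and Majer had proved the inequality for convex images, under bounds on three derivatives. A bound on the first derivative suffices if the slightly smaller balls also have weakly closed images. For convex images, uniform continuity of the map and of its inverse can replace all derivative bounds. Examples show that these uniformity assumptions cannot be omitted. The main tool is a minimax argument for the action functional of a weakly lower semicontinuous Hamiltonian, whose gradient need not be weakly continuous.
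\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

In this paper we prove that, in the infinite-dimensional non-squeezing theorem of Abbondandolo and Majer, convexity of the image of the ball can be replaced by weak closedness. We first recall the problem and what is known about it.

Let $\HH$ be a real Hilbert space with an orthogonal complex structure $J$ and the symplectic form $\omega(x,y)=(Jx,y)$. We write $B_r$ for the closed ball of radius $r$ about the origin, and $B=B_1$. As in \cite{am15}, a $C^k$ symplectomorphism on a subset of $\HH$ is the restriction of an $\omega$-preserving $C^k$ diffeomorphism between open sets. Let $\HH_0$ be a symplectic 2-plane and let $P$ be the projector onto $\HH_0$ along its $\omega$-orthogonal complement. When $\dim \HH<\infty$, Gromov's theorem \cite{gro85} says that every symplectomorphism $\varphi$ on $B_r$ satisfies
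\begin{equation}
\label{ns}
\area\bigl(P\varphi(B_r)\bigr)\geq \pi r^2 .
\end{equation}

In infinite dimensions, Kuksin \cite{kuk95} proved (\ref{ns}) for Hamiltonian PDEs whose flows are suitable compact perturbations of linear ones. Other equations were later treated by finite-dimensional approximation, see for instance \cite{bou94,ckstt05,kvz16}. Among the abstract results, Rigolli \cite{rig19} gave a variational proof of a slight extension of Kuksin's theorem. Sukhov and Tumanov used pseudoholomorphic discs to treat maps whose differentials and their inverses are bounded on a Hilbert scale \cite{st14}, and maps which are close to being holomorphic \cite{st14b}. The theorem of Abbondandolo and Majer \cite[Theorem 1]{am15} restricts the shape of the image instead: (\ref{ns}) holds if $\varphi(B_r)$ is convex and $\varphi$, $\varphi^{-1}$ are smooth with three bounded derivatives.

Some assumption is necessary. Abbondandolo \cite{abb26} has recently constructed a smooth symplectomorphism of $\ell^2$ which violates (\ref{ns}). His map is not uniformly continuous on the ball, and he asks whether derivative bounds restore non-squeezing. Our main result gives a positive answer when the image is weakly closed.

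\begin{mainthm}
\label{uno}
Let $\varphi:B_r\rightarrow\varphi(B_r)\subset\HH$ be a $C^1$ symplectomorphism which satisfies one of the following conditions:
\begin{enumerate}[(i)]
\item $\varphi(B_r)$ is weakly closed, and $d\varphi$ is uniformly continuous on $B_r$;
\item $\varphi(B_s)$ is weakly closed for all $s$ in some interval $[r_0,r]$ with $0<r_0<r$, and $d\varphi$ is bounded on $B_r$;
\item $\varphi(B_r)$ is convex, $\varphi$ is of class $C^2$, and $\varphi$ and $\varphi^{-1}$ are uniformly continuous on $B_r$ and $\varphi(B_r)$, respectively.
\end{enumerate}
Then $\area(P\varphi(B_r))\geq\pi r^2$ for the symplectic projector $P$ onto any symplectic 2-plane.
\end{mainthm}

The main case is (i). It contains Gromov's theorem, since in finite dimensions its hypotheses always hold. It also contains \cite[Theorem 1]{am15}: there $\varphi^{-1}$ is Lipschitz, so the image is closed and convex, hence weakly closed. Convexity can in general be expected only for small balls or short times. Weak compactness of the image, on the other hand, survives composition with any weakly continuous map, however nonlinear, and it does not require $\varphi$ itself to be weakly continuous.

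Case (ii) applies to maps with bounded differential which differ from a linear map by a completely continuous one. It also contains \cite[Theorem 3.1]{st14}. Indeed, by duality the maps considered there are Lipschitz for a negative norm of the scale, and such a norm induces the weak topology on bounded sets. Case (iii) keeps the convexity assumption of \cite{am15} and requires no bound on any derivative.

In none of the three cases can the uniformity assumption be deleted. In Section \ref{secex} we adapt the construction of \cite{abb26} and obtain smooth squeezing maps under which all balls $B_s$ have convex images, or all have weakly closed images.

The proof of (i) is not special to balls. Let $\cH$ be the capacity of convex sets introduced in \cite{am15}. We extend it to bounded sets by passing to the closed convex hull, see (\ref{cap}) below.

\begin{mainthm}
\label{due}
Let $C\subset\HH$ be a bounded closed convex set with non-empty interior, and let $\varphi$ be a $C^1$ symplectomorphism on $C$ with uniformly continuous differential. If $\varphi(C)$ is weakly closed, then
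\[
\cH(\varphi(C))\geq \cH(C).
\]
If $\varphi(C)$ is convex, then equality holds.
\end{mainthm}

The last assertion is the invariance of $\cH$ for convex sets which need be neither smooth nor strongly convex. It was proposed in \cite[Remark 8.2]{am15}.

\medskip

We end with some comments on the proofs. The idea of using Palais-Smale sequences in place of periodic orbits comes from \cite{am15}. Finding them for the direct action functional is singled out there, and again in \cite{rig19}, as the obstacle to going beyond convexity. We use the linking geometry of Benci and Rabinowitz \cite{br79} and of Ekeland and Hofer \cite{eh89}, with a half-space chosen as in Sikorav's treatment of convex sets \cite{sik90}. The linking theorem of Kryszewski and Szulkin \cite{ks98} asks for a weakly lower semicontinuous nonlinearity with a weakly continuous gradient, and we only have the first property. We subtract a small increasing function of the norm on the parameter space. This makes the set of maximum points on each competitor compact in norm, and near a compact set a finite-dimensional deformation is enough. The other ingredients are Ekeland's principle on a space of maps \cite{eke74,mw89}, a form of Struwe's monotonicity trick \cite{str90}, and the regularization of Lasry and Lions \cite{ll86}. This takes up Sections \ref{secact} to \ref{secham}. Case (iii) has a separate proof, given in Sections \ref{secarc} and \ref{secfin} and inspired by Ekeland's Hopf-Rinow theorem \cite{eke78}.

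Two natural statements are left undecided here. We do not know whether a bounded differential suffices in (i). Nor do we know whether (iii) holds without uniform continuity if the convex image is assumed to be closed.

\section{Symplectomorphisms, action and capacity}
\label{secpre}

A linear symplectomorphism $S$ satisfies $S^TJS=J$. Hence
\begin{equation}
\label{lin}
S^{-1}=-JS^TJ \qquad\mbox{and}\qquad \|S^{-1}\|=\|S\| .
\end{equation}
Set $\T=\R/\Z$. The action of an absolutely continuous curve, closed or not, is
\[
\A(x):=\frac12\int(-J\dot x,x)\,dt=\frac12\int\omega(x,\dot x)\,dt .
\]
By Stokes' theorem, a $C^1$ symplectomorphism on a convex set preserves the action of the loops in that set. We shall also use the fact that a uniformly continuous map on a bounded convex set is bounded.

Let $D\subset\HH$ be non-empty and bounded, with support function $h_D(\xi):=\sup_{x\in D}(x,\xi)$. For $\gamma\in H^1(\T,\HH)$ we set $\ell_D(\gamma):=\int_{\T}h_D(-J\dot\gamma)\,dt\geq0$, and we define
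\begin{equation}
\label{cap}
\cH(D):=\inf\set{\frac{\ell_D(\gamma)^2}{4\A(\gamma)}}{\gamma\in H^1(\T,\HH),\ \A(\gamma)>0}.
\end{equation}
This number does not change if $D$ is translated or replaced by its closed convex hull. Let $\mathscr{C}$ be the set of bounded closed convex neighborhoods of the origin. By \cite[Theorem 4.1 and Proposition 5.1]{am15}, on $\mathscr{C}$ the number (\ref{cap}) is the capacity of that paper, it is positive, and
\begin{equation}
\label{known}
\cH(B_r)=\pi r^2,\qquad
\frac{1}{4\cH(C)}=\sup\set{\A(\gamma)}{\gamma\in H^1(\T,\HH),\ \int_{\T}h_C(-J\dot\gamma)^2\,dt\leq1}.
\end{equation}

The next lemma relates the capacity to the area of a projection.

\begin{lem}
\label{shadow}
Let $D\subset\HH$ be non-empty and bounded.
\begin{enumerate}[(a)]
\item If $PD$ lies in a convex polygon $Q\subset\HH_0$, then $\cH(D)\leq\area(Q)$.
\item If $PD$ is compact and $\epsilon>0$, there is a smooth symplectic embedding $\chi$ of an open neighborhood of $PD$ in $\HH_0$ into $\HH_0$ such that the symplectomorphism $\hat\chi(x):=\chi(Px)+x-Px$ satisfies $\cH(\hat\chi(D))\leq\area(PD)+\epsilon$.
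\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\gamma$ parametrize $\partial Q$ positively. For $x\in D$, the convexity of $Q$ gives $\omega(x,\dot\gamma)=\omega(Px,\dot\gamma)\leq\omega(\gamma,\dot\gamma)$. Thus $\ell_D(\gamma)\leq2\A(\gamma)=2\,\area(Q)$.

(b) Take linear coordinates on $\HH_0$ with $\omega=d\xi_1\wedge d\xi_2$, and a square $(-l,l)^2$ containing $PD$. Choose a smooth positive function $f$ on the closed square which equals $1$ near $PD$ and has integral at most $\area(PD)+\epsilon$. Put $m(\xi_1):=\int_{-l}^lf(\xi_1,s)\,ds$. The map
\[
(\xi_1,\xi_2)\mapsto\Bigl(\int_{-l}^{\xi_1}m(s)\,ds,\ \frac{1}{m(\xi_1)}\int_{-l}^{\xi_2}f(\xi_1,s)\,ds\Bigr)
\]
has Jacobian $f$ and sends the square diffeomorphically onto a rectangle of area $\int f$. Let $\chi$ be its restriction to the interior of $\{f=1\}$, and apply (a).
\end{proof}

\section{Two examples}
\label{secex}

In this section $\HH$ is the space of square summable complex sequences $z=(z_0,z_1,\dots)$, and $Z:=\{|z_0|<\epsilon\}$ for some $\epsilon>0$. The map $\Psi$ below is that of \cite[Sections 2 and 3]{abb26} with the control variables left out. What we add is the determination of its image, and the second map.

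\begin{prop}
There are smooth symplectomorphisms $\Psi$ and $\Psi'$ from $\HH$ onto $Z$ such that, for every $s>0$, the set $\Psi(B_s)$ is convex and the set $\Psi'(B_s)$ is weakly closed.
\end{prop}

\begin{proof}
Let $0<a_n<\epsilon^2$ increase to $\epsilon^2$. Let $\chi_n$ be a smooth function equal to $0$ on $(-\infty,a_n]$ and to $1$ on $[\epsilon^2,+\infty)$. For $n\geq1$ the quadratic forms
\[
p_n(z):=|z_0|^2+\sum_{j\geq n}|z_j|^2,\qquad k_n(z):=\frac{\pi}{2}\,\mathrm{Im}\,(\bar z_0z_n)
\]
generate commuting unitary flows, which preserve both forms. So the time-one map $\psi_n$ of the Hamiltonian $\chi_n(p_n)k_n$ is globally defined and preserves $p_n$ and the norm. It is the identity on $\{p_n\leq a_n\}$. On $\{p_n\geq\epsilon^2\}$ it exchanges $z_0$ and $z_n$, up to a sign.

Put $\Psi_0:=\mathrm{id}$, $\Psi_n:=\psi_n\circ\dots\circ\psi_1$ and $P_n:=p_n\circ\Psi_{n-1}$. Since $p_{n+1}\leq p_n$, we have $P_{n+1}\leq P_n$. If $P_n(z)\geq\epsilon^2$ for all $n$, then every step is an exchange and $P_{n+1}(z)=\sum_{j\geq n}|z_j|^2\rightarrow0$, which is absurd. Hence $P_n(z)<a_n$ for some $n$. The same holds near $z$, where therefore $\Psi_m=\Psi_{n-1}$ for all $m\geq n$, and this map takes values in $Z$ there.

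Conversely, if $w\in Z$, then $p_n<a_n$ near $w$ for some $n$, and hence for all larger $n$. So the sequence $\Psi_m^{-1}$ is eventually constant near $w$. It follows that $\Psi:=\lim\Psi_m$ is a smooth symplectomorphism onto $Z$, with inverse $\lim\Psi_m^{-1}$. It preserves the norm, so $\Psi(B_s)=B_s\cap Z$ is convex.

Now let $g(z_0):=(\epsilon^2-|z_0|^2)^{-1}$, and let $\Theta:Z\rightarrow Z$ be the time-one map of the Hamiltonian $g(z_0)\,\mathrm{Re}\,z_1$. It rotates $z_0$ and adds $ig(z_0)$ to $z_1$. For $\Psi':=\Theta\circ\Psi$ we find
\[
\Psi'(B_s)=\Bigl\{z\in Z\ \Big|\ |z_0|^2+|z_1-ig(z_0)|^2+\sum_{j\geq2}|z_j|^2\leq s^2\Bigr\}.
\]
The sum of the first two terms, extended by $+\infty$ for $|z_0|\geq\epsilon$, is lower semicontinuous on $\C^2$. So this set is a sublevel of a weakly lower semicontinuous function on $\HH$.
\end{proof}

\section{The action functional and a linking property}
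\label{secact}

Let $D\subset\HH$ be non-empty and bounded. We call a function $H\in C^1(\HH)$ {\em admissible for} $D$ if it is weakly lower semicontinuous and, for some $L_0>0$,
\begin{equation}
\label{adm}
H(0)=0,\qquad H(x)\geq\dist(x,D)^2,\qquad\|\nabla H(x)\|\leq L_0\|x\|\qquad\forall x\in\HH .
\end{equation}
Such a function is fixed in this section and in the next one.

We write $L^2=L^2(\T,\HH)$, with norm $\|\cdot\|_2$, and expand loops as $x=\sum_{k\in\Z}e^{2\pi ktJ}x_k$. The space $E=H^{1/2}(\T,\HH)$ carries the Hilbert norm given by
\[
\|x\|_E^2:=\|x_0\|^2+2\pi\sum_{k}|k|\,\|x_k\|^2\geq\|x\|_2^2 .
\]
It splits orthogonally as $E^-\oplus E^0\oplus E^+$ according to the sign of $k$, and the action extends to $E$ as $\A(x)=\frac12\|x^+\|_E^2-\frac12\|x^-\|_E^2$. We set $W:=E^-\oplus E^0$ and, for $\lambda\in\R$,
\[
\G(x):=\Bigl(\int_{\T}H(x)\,dt\Bigr)^2,\qquad\Phi_\lambda(x):=\A(x)-e^{\lambda}\G(x).
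\]
By (\ref{adm}) and dominated convergence, $\G$ is of class $C^1$ on $L^2$. Its differential is bounded on bounded sets, its sublevels are bounded in $L^2$, and $\G(x)\leq L_0^2\|x\|_2^4$.

\begin{lem}
\label{lsc}
If $q_n\rightharpoonup q$ weakly in $E$ and $k_n\rightarrow k$ in $L^2$, then $\G(q+k)\leq\liminf\G(q_n+k_n)$.
\end{lem}

\begin{proof}
Put $x_n:=q_n+k_n$ and $x:=q+k$. We may assume that $\G(x_n)$ converges. All these loops take values a.e.\ in one separable closed subspace $\HH'$. The scalar space $H^{1/2}(\T)$ embeds compactly into $L^2(\T)$, so $(x_n,v)\rightarrow(x,v)$ in $L^2(\T)$ for every $v\in\HH'$. After a diagonal extraction, for almost every $t$ we have $(x_n(t),v)\rightarrow(x(t),v)$ for all $v$ in a countable dense subset of $\HH'$.

Fix such a $t$. If $\liminf H(x_n(t))$ is finite, a subsequence of $x_n(t)$ which realizes it is bounded by (\ref{adm}), and hence converges weakly to $x(t)$. Thus $H(x(t))\leq\liminf H(x_n(t))$, and Fatou's lemma applies.
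\end{proof}

Fix $\delta\in(0,1)$ and set $b:=\cH(D)+\delta$. Choose $\gamma\in H^1(\T,\HH)$ with $\A(\gamma)=1$ and $\ell_D(\gamma)^2/4<b$. In particular $\gamma^+\neq0$. For $R>0$ let
\[
M:=W+[0,R]\,\gamma^+,\qquad\partial M:=W\cup(W+R\gamma^+).
\]
A map on $M$ is called {\em completely continuous} if it sends sequences which converge weakly in $E$ to sequences which converge in norm. Such a map sends bounded sets to relatively compact ones, and uniform limits of such maps are completely continuous.

\begin{lem}
\label{link}
There are $R>0$ and $\lambda_0\geq0$ with the following properties.
\begin{enumerate}[(a)]
\item If $\lambda\geq\lambda_0$, then $\Phi_\lambda\leq b$ on $M$ and $\Phi_\lambda\leq0$ on $\partial M$.
\item Let $\lambda_1:=\lambda_0+b/\delta$. There is $\beta>0$ such that $\sup_{q\in M}\Phi_\lambda(q+K(q))\geq\beta$ for every $\lambda\leq\lambda_1$ and every bounded completely continuous map $K:M\rightarrow E$ vanishing on $\partial M$.
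\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x\in W+s\gamma^+$ with $s\geq0$. Then $x-s\gamma\in W$, so
\[
0\geq\A(x-s\gamma)=\A(x)-s\int_{\T}(x,-J\dot\gamma)\,dt+s^2 .
\]
By (\ref{adm}) we have $(y,\xi)\leq h_D(\xi)+H(y)^{1/2}\|\xi\|$ for all $y,\xi\in\HH$. With $m:=\G(x)^{1/4}$ we obtain
\[
\Phi_\lambda(x)\leq s\bigl(\ell_D(\gamma)+m\|\dot\gamma\|_2\bigr)-s^2-e^{\lambda}m^4 .
\]
For $\lambda\geq0$ the right-hand side is at most $s\,\ell_D(\gamma)-s^2+(s\|\dot\gamma\|_2)^{4/3}$. This is non-positive for $s=0$ and for $s=R$ large. Moreover, the supremum of the right-hand side over all $s,m\geq0$ tends to $\ell_D(\gamma)^2/4<b$ as $\lambda\rightarrow+\infty$.

(b) Choose $0<\nu<R\|\gamma^+\|_E$ so small that $\beta:=\nu^2/2-e^{\lambda_1}L_0^2\nu^4>0$. It suffices to find $q$ such that $q+K(q)$ lies in $E^+$ and has norm $\nu$. Let $K^W$ be the $W$-component of $K$, and let $\pi_R:\R\rightarrow[0,R]$ be the nearest point retraction. Writing $q=w+s\gamma^+$, consider the map
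\[
(w,s)\mapsto\Bigl(-K^W(q),\ \pi_R\bigl(s+\nu-\|(q+K(q))^+\|_E\bigr)\Bigr)
\]
of $\{w\in W\mid\|w\|_E\leq\sup\|K\|_E\}\times[0,R]$ into itself. It is continuous and has relatively compact image, so it has a fixed point by Schauder's theorem. Since $K$ vanishes on $\partial M$, the choice of $\nu$ excludes $s=0$ and $s=R$. A fixed point with $0<s<R$ has the required property.
\end{proof}

\section{Approximate periodic orbits}
\label{secps}

This section is devoted to the following existence result.

\begin{thm}
\label{orbits}
Let $H$ be admissible for $D$ and let $\kappa>0$. Then there are loops $x_j\in H^1(\T,\HH)$ and numbers $T_j\geq0$ such that
\[
\|J\dot x_j+T_j\nabla H(x_j)\|_2\rightarrow0,\qquad\max_{\T}H(x_j)\leq\kappa,\qquad\A(x_j)\rightarrow a_*\in(0,\cH(D)+\kappa].
\]
\end{thm}

We keep $\delta,b,M,\lambda_0,\lambda_1,\beta$ from the previous section, and we introduce the penalty
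\[
\theta(q):=\min\{\delta,\beta/2\}\,\frac{\|q\|_E}{1+\|q\|_E}.
\]
Let $\widehat\Gamma$ be the set of triples $g=(K,a,\lambda)$, where $\lambda\geq\lambda_0$, and $K:M\rightarrow L^2$ and $a:M\rightarrow\R$ are bounded, completely continuous and zero on $\partial M$. This set is complete with respect to uniform convergence. Define
\[
F_g(q):=\A(q)+a(q)-e^{\lambda}\G(q+K(q))-\theta(q),\qquad I(g):=\sup_MF_g .
\]
Then $0=F_g(0)\leq I(g)<+\infty$. As a supremum of continuous functions, $I$ is lower semicontinuous. The purpose of the penalty is the following compactness property.

\begin{lem}
\label{comp}
Assume that $g_n\rightarrow g$ in $\widehat\Gamma$ and that $q_n\in M$ satisfy $I(g_n)-F_{g_n}(q_n)\rightarrow0$. Then a subsequence of $(q_n)$ converges in the norm of $E$ to a maximum point of $F_g$. In particular, the maximum points of $F_g$ form a non-empty compact set.
\end{lem}

\begin{proof}
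Write $g_n=(K_n,a_n,\lambda_n)$. We have $\liminf F_{g_n}(q_n)\geq I(g)\geq0$, and $q_n^+$ lies in the segment $[0,R]\gamma^+$. Hence $\|q_n^-\|_E$ and $\G(q_n+K_n(q_n))$ are bounded. The second bound controls $q_n^0$. So we may assume that $q_n\rightharpoonup q\in M$ and that $\|q_n\|_E$ converges.

Then $q_n^+\rightarrow q^+$, so $\limsup\A(q_n)\leq\A(q)$. Also $a_n(q_n)\rightarrow a(q)$, and $K_n(q_n)\rightarrow K(q)$ in $L^2$. By Lemma \ref{lsc},
\[
I(g)\leq\limsup F_{g_n}(q_n)\leq F_g(q)+\theta(q)-\lim\theta(q_n).
\]
But $F_g(q)\leq I(g)$ and $\theta(q)\leq\lim\theta(q_n)$, so both of these are equalities. The second one means that $\|q_n\|_E\rightarrow\|q\|_E$, and therefore $q_n\rightarrow q$ in norm.
\end{proof}

Let $\Gamma\subset\widehat\Gamma$ consist of the triples for which $K$ is bounded and completely continuous as a map into $E$, and
\begin{equation}
\label{constraint}
a(q)=\A(q+K(q))-\A(q)\qquad\forall q\in M .
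\end{equation}
For $g\in\Gamma$ we have $F_g(q)=\Phi_\lambda(q+K(q))-\theta(q)$. By Lemma \ref{link},
\begin{equation}
\label{levels}
F_g\leq0\ \mbox{ on }\partial M,\qquad\mbox{and}\qquad I(g)\geq\beta/2\ \mbox{ if }\lambda\leq\lambda_1 .
\end{equation}
Fix $\epsilon\in(0,1/6]$. For each integer $n\geq1$ we define a norm on $E\times\R$ and a metric on $\Gamma$ by
\[
\begin{split}
|(v,a)|_n&:=\epsilon\|v\|_2+\epsilon|a|+\tfrac1n\|v\|_E,\\
d_n(g,g')&:=\sup_M|(K-K',a-a')|_n+\delta|\lambda-\lambda'| .
\end{split}
\]
The space $(\Gamma,d_n)$ is complete, because (\ref{constraint}) passes to the limit.

\begin{lem}
\label{crit}
Let $g=(K,a,\lambda)\in\Gamma$ satisfy $\lambda\leq\lambda_1$ and $I(g')\geq I(g)-d_n(g,g')$ for all $g'\in\Gamma$. Then $F_g$ has a maximum point $q$ such that $x=q+K(q)$ satisfies
\begin{equation}
\label{almost}
e^{\lambda}\G(x)\leq3\delta,\qquad|d\Phi_\lambda(x)[v]|\leq3\,\bigl|(v,d\A(x)[v])\bigr|_n\quad\forall v\in E .
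\end{equation}
\end{lem}

\begin{proof}
Write $x(q):=q+K(q)$ and $N_q(v):=|(v,d\A(x(q))[v])|_n$. The set $\Sigma$ of maximum points of $F_g$ is compact, and it is disjoint from $\partial M$ by (\ref{levels}). Suppose that the claim is false. Then for each $q\in\Sigma$ there is $v\in E$, possibly zero, with
\begin{equation}
\label{descent}
N_q(v)<1,\qquad d\Phi_\lambda(x(q))[v]+\delta^{-1}e^{\lambda}\G(x(q))>3 .
\end{equation}
These conditions are open in $q$ and convex in $v$. By the Lebesgue number lemma there are $\eta>0$ with $2\eta\leq\dist(\Sigma,\partial M)$, points $q_1,\dots,q_k\in\Sigma$ whose open $\eta$-balls cover $\Sigma$, and vectors $v_1,\dots,v_k$, such that $v_i$ satisfies (\ref{descent}) at every $q\in\Sigma$ with $\|q-q_i\|_E<3\eta$.

Let $\Pi$ be the orthogonal projector of $E$ onto the span of $\gamma^+,q_1,\dots,q_k$. Define on $M$
\[
\chi_i(q):=\max\{0,2\eta-\|\Pi q-q_i\|_E\},\quad
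V_0:=\frac{\sum_i\chi_iv_i}{\max\{\eta,\sum_i\chi_i\}},\quad
V(q):=\frac{V_0(q)}{\max\{1,N_q(V_0(q))\}} .
\]
The map $V_0$ is bounded and completely continuous, because $\Pi$ has finite rank. The same holds for $V$, because $q\mapsto x(q)$ is weakly sequentially continuous and $d\A(x)[v]$ is a bounded bilinear form. We have $N_q(V(q))\leq1$ on $M$. Since $\Pi(\partial M)\subset\partial M$, the map $V$ vanishes on $\partial M$.

If $q\in\Sigma$, then $\sum_i\chi_i(q)>\eta$ and $\|q-\Pi q\|_E<\eta$. So $\chi_i(q)>0$ implies $\|q-q_i\|_E<3\eta$. Hence $V(q)=V_0(q)$ satisfies (\ref{descent}) for every $q\in\Sigma$.

For $s>0$ the triple
\[
g_s:=\bigl(K-sV,\ a-s\,d\A(x(\cdot))[V]+s^2\A(V),\ \lambda+s/\delta\bigr)
\]
belongs to $\Gamma$, and $d_n(g,g_s)\leq2s+O(s^2)$. If $p_s$ is a maximum point of $F_{g_s}$, then
\[
\Phi_{\lambda+s/\delta}\bigl(x(p_s)-sV(p_s)\bigr)-\Phi_\lambda(x(p_s))=F_{g_s}(p_s)-F_g(p_s)\geq I(g_s)-I(g)\geq-2s-O(s^2).
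\]
By Lemma \ref{comp}, along some sequence $s\rightarrow0$ the points $p_s$ converge in norm to a point $q\in\Sigma$. Divide by $s$ and use that $\Phi_\lambda(x)$ is of class $C^1$ in $(x,\lambda)$. In the limit we get
\[
d\Phi_\lambda(x(q))[V(q)]+\delta^{-1}e^{\lambda}\G(x(q))\leq2,
\]
which contradicts (\ref{descent}).
\end{proof}

We shall use Ekeland's principle \cite{eke74} in the following form. If $I$ is real valued, lower semicontinuous and bounded below on a complete metric space, then for every point $g_0$ there is a point $g$ with $I(g)+d(g,g_0)\leq I(g_0)$ and $I(g')\geq I(g)-d(g,g')$ for all $g'$.

\begin{proof}[Proof of Theorem \ref{orbits}]
Choose $\delta$ so small that $5\delta\leq\kappa$ and $\sqrt{3\delta}<\kappa$. The triple $g_0:=(0,0,\lambda_0)$ satisfies $I(g_0)\leq b$. For $n\geq1$, let $g_n=(K_n,a_n,\lambda_n)$ be obtained from $g_{n-1}$ by Ekeland's principle in $(\Gamma,d_n)$. Since $I\geq0$,
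\[
\sum_{n\geq1}d_n(g_n,g_{n-1})\leq b .
\]
Therefore $\lambda_n\leq\lambda_1$, and $(g_n)$ converges in $\widehat\Gamma$. Let $\lambda:=\lim\lambda_n$.

Lemma \ref{crit} gives maximum points $q_n$ of $F_{g_n}$ such that $y_n:=q_n+K_n(q_n)$ satisfies (\ref{almost}) with parameter $\lambda_n$. By Lemma \ref{comp}, after passing to a subsequence $(y_n)$ converges in $L^2$ to some $x$. Moreover, by (\ref{levels}),
\begin{equation}
\label{value}
\beta/2\leq\Phi_{\lambda_n}(y_n)\leq b+\delta .
\end{equation}

As $\G(y_n)\leq3$ and $\lambda_n\leq\lambda_1$, we have $e^{\lambda_n}|d\G(y_n)[v]|\leq\Lambda\|v\|_2$, where $\Lambda$ depends neither on $n$ nor on $\epsilon$. Since $3\epsilon\leq1/2$, the second inequality in (\ref{almost}) then yields
\begin{equation}
\label{dA}
|d\A(y_n)[v]|\leq(2\Lambda+1)\|v\|_2+\tfrac6n\|v\|_E\qquad\forall v\in E .
\end{equation}
For $v=(y_n-y_m)^+-(y_n-y_m)^-$ we obtain
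\[
\|v\|_E^2=d\A(y_n)[v]-d\A(y_m)[v]\leq2(2\Lambda+1)\|y_n-y_m\|_2+\bigl(\tfrac6n+\tfrac6m\bigr)\|v\|_E .
\]
Hence $y_n\rightarrow x$ in $E$, and we can pass to the limit in (\ref{almost}), (\ref{value}) and (\ref{dA}). The last of these gives $|d\A(x)[v]|\leq(2\Lambda+1)\|v\|_2$, so $x\in H^1(\T,\HH)$. With $T:=2e^{\lambda}\int_{\T}H(x)\,dt$, the other two give
\[
\|J\dot x+T\nabla H(x)\|_2\leq6(\Lambda+1)\epsilon,\qquad\int_{\T}H(x)\,dt\leq\sqrt{3\delta},\qquad\beta/2\leq\A(x)\leq\cH(D)+5\delta .
\]

Finally, put $f:=J\dot x+T\nabla H(x)$. Then $\frac{d}{dt}H(x)=-(\nabla H(x),Jf)$, so the oscillation of $H(x)$ on $\T$ is at most $L_0\|x\|_2\|f\|_2=O(\epsilon)$. Thus $\max H(x)\leq\kappa$ for small $\epsilon$. Since $\beta$ does not depend on $\epsilon$, the theorem follows by taking a sequence $\epsilon_j\rightarrow0$ along which the actions converge.
\end{proof}

\section{Weakly closed images and the proof of Theorem \ref{due}}
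\label{secham}

Throughout this section $C\in\mathscr{C}$, and $\varphi$ is a $C^1$ symplectomorphism on $C$ with $\varphi(0)=0$ and $\|d\varphi\|\leq L$ on $C$. The set $X:=\varphi(C)$ is bounded, and $D$ denotes its closed convex hull. By (\ref{lin}), the differential of $\varphi^{-1}$ is bounded by $L$ on $X$.

Let $\sigma\in(0,1)$. We say that $H$ is {\em $\sigma$-adapted} if it is admissible for $D$ and there is $\kappa>0$ with the following property: every $x$ with $H(x)\leq\kappa$ has the form $x=\varphi(z)$ with $z\in C$, and
\begin{equation}
\label{adapted}
dH(x)\bigl[d\varphi(z)(z'-z)\bigr]\leq0\qquad\forall z'\in\sigma C .
\end{equation}

\begin{prop}
\label{compare}
If a $\sigma$-adapted function exists, then $\cH(X)\geq\sigma^2\cH(C)$.
\end{prop}

\begin{proof}
The number $\kappa$ in the definition may be taken arbitrarily small. Let $x_j$, $T_j$ and $a_*$ be given by Theorem \ref{orbits}. The loops $z_j:=\varphi^{-1}\circ x_j$ lie in $C$, and $\A(z_j)=\A(x_j)\rightarrow a_*>0$. The identity $d\varphi^TJ\,d\varphi=J$ gives
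\[
-J\dot z_j=d\varphi(z_j)^T(-J\dot x_j)=\xi_j+f_j,\qquad\xi_j:=T_j\,d\varphi(z_j)^T\nabla H(x_j),\qquad\|f_j\|_2\rightarrow0 .
\]
By (\ref{adapted}), $\sigma h_C(\xi_j)\leq(\xi_j,z_j)$ at every time. We integrate and use the boundedness of $C$ to find
\[
\sigma\,\ell_C(z_j)\leq2\A(z_j)+o(1).
\]
By (\ref{cap}) we conclude that $\sigma^2\cH(C)\leq a_*\leq\cH(D)+\kappa=\cH(X)+\kappa$.
\end{proof}

Under condition (ii) of Theorem \ref{uno}, adapted functions are easy to write down.

\begin{lem}
\label{hamii}
Assume that $C=B_r$ and that $\varphi(B_s)$ is weakly closed for all $s\in[\sigma r,r]$. Then a $\sigma$-adapted function exists.
\end{lem}

\begin{proof}
Fix $s_1\in(\sigma r,r)$ and a smooth non-decreasing function $f$ with $f=0$ on $[0,\sigma r]$ and $f=1$ on $[s_1,r]$. Let $H_1:=f(\|\varphi^{-1}(\cdot)\|)$ on $X$, and $H_1:=1$ elsewhere. This function is constant outside the closed set $\varphi(B_{s_1})$, which lies in the interior of $X$. So it is of class $C^1$, with bounded gradient. Its non-empty sublevels are $\HH$ and sets $\varphi(B_s)$ with $\sigma r\leq s\leq s_1$, so it is weakly lower semicontinuous.

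The function $\dist(\cdot,D)^2$ is convex, and its gradient is Lipschitz and vanishes on $D$. The sum $H:=H_1+\dist(\cdot,D)^2$ vanishes near the origin, and is therefore admissible. If $H(x)\leq1/2$, then $x=\varphi(z)$ with $z\in B_r$. If moreover $dH(x)\neq0$, then $\|z\|>\sigma r\geq\|z'\|$, and the left-hand side of (\ref{adapted}) equals $f'(\|z\|)(z,z'-z)/\|z\|\leq0$.
\end{proof}

Now assume instead that $X$ is weakly closed and $d\varphi$ is uniformly continuous. The images of smaller convex sets are no longer known to be weakly closed, and we replace them by the inner parallel set
\[
X_\tau:=\set{y\in\HH}{y+\tau B\subset X}=\bigcap_{u\in\tau B}(X-u),
\]
which is weakly compact. Fix $\sigma\in(0,1)$ and $\rho>0$ with $\rho B\subset C$. By uniform continuity we can choose $\tau>0$ so small that $2\tau B\subset X$ and
\begin{equation}
\label{tau}
\bigl\|d\varphi(\zeta)^{-1}d\varphi(z)(z'-z)-(z'-z)\bigr\|+2L\tau<(1-\sigma)\rho
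\end{equation}
for all $z,z',\zeta\in C$ with $\|\zeta-z\|\leq3L\tau$.

\begin{lem}
\label{inward}
Let $y\in X_\tau$ and $z\in C$ satisfy $\|\varphi(z)-y\|\leq\tau$. Let $z'\in\sigma C$ and $v:=d\varphi(z)(z'-z)$. Then $y+sv\in X_\tau$ whenever $0<s\leq1$ and $s\|v\|\leq\tau$.
\end{lem}

\begin{proof}
As $X$ is closed, it suffices to show that $y'+sv\in X$ when $\|y'-y\|<\tau$. Let $s_1$ be the largest number in $[0,s]$ with $y'+[0,s_1]v\subset X$. It is positive, because $y'$ is an interior point of $X$. For $t\in[0,s_1]$ put $\zeta(t):=\varphi^{-1}(y'+tv)$.

The segment from $\varphi(z)$ to $y'$ lies in $y+\tau B\subset X$. Hence $\|\zeta(0)-z\|\leq2L\tau$ and $\|\zeta(t)-z\|\leq3L\tau$. Since $\dot\zeta=d\varphi(\zeta)^{-1}v$, inequality (\ref{tau}) shows that the point
\[
z'':=\zeta(0)+\frac{\zeta(s_1)-\zeta(0)}{s_1}
\]
satisfies $\|z''-z'\|<(1-\sigma)\rho$. As $\sigma C+(1-\sigma)\rho B\subset C$, the point $z''$ is interior to $C$. Then so is $\zeta(s_1)=(1-s_1)\zeta(0)+s_1z''$. Thus $y'+s_1v$ is interior to $X$, which forces $s_1=s$.
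\end{proof}

\begin{lem}
\label{hami}
Let $\Delta:=\dist(\cdot,X_\tau)$. Then the function
\[
H(x):=\sup_{u\in\HH}\bigl(\Delta(x+u)^2-2\|u\|^2\bigr)
\]
is $\sigma$-adapted.
\end{lem}

\begin{proof}
Since $X_\tau$ is weakly compact, the distance $\Delta$ is attained and weakly lower semicontinuous. So $H$ is a supremum of weakly lower semicontinuous functions, and has the same property. Next, $H(x)=f^*(4x)-2\|x\|^2$, where $f^*$ is the Fenchel conjugate of
\[
f(p):=2\|p\|^2-\Delta(p)^2=\|p\|^2+\sup_{y\in X_\tau}\bigl(2(p,y)-\|y\|^2\bigr).
\]
The function $f$ is continuous and strongly convex. Hence the supremum defining $H$ is attained, and $f^*$ is differentiable with Lipschitz gradient \cite[Theorem 18.15]{bc11}. So $\nabla H$ is Lipschitz.

From $\Delta(x+u)\leq\Delta(x)+\|u\|$ we get $\Delta^2\leq H\leq2\Delta^2$, and we see that the maximizer $u$ for $H(x)$ satisfies $\|u\|\leq2\Delta(x)$. Since $\tau B\subset X_\tau\subset D$, the function $H$ vanishes near the origin and is admissible for $D$.

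Let $H(x)\leq\kappa:=(\tau/6)^2$. Then $\Delta(x)\leq\tau/6$, so $x=\varphi(z)$ for some $z\in C$. Let $z'\in\sigma C$ and $v:=d\varphi(z)(z'-z)$, and take $s\in(0,1]$ with $s\|v\|\leq\tau/24$. Let $u$ be the maximizer for $H(x+sv)$, and let $y$ be a point of $X_\tau$ nearest to $x+u$. Then
\[
\|x-y\|\leq\|u\|+\Delta(x+u)\leq2\|u\|+\Delta(x)\leq5\Delta(x)+4s\|v\|\leq\tau .
\]
By Lemma \ref{inward}, $y+sv\in X_\tau$. Hence $\Delta(x+sv+u)\leq\Delta(x+u)$, and
\[
H(x+sv)\leq\Delta(x+u)^2-2\|u\|^2\leq H(x).
\]
Letting $s\rightarrow0$ we obtain (\ref{adapted}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{due}]
After translations we may assume that $C\in\mathscr{C}$ and $\varphi(0)=0$. Being uniformly continuous, $d\varphi$ is bounded on $C$. If $\varphi(C)$ is weakly closed, Lemma \ref{hami} and Proposition \ref{compare} give $\cH(\varphi(C))\geq\sigma^2\cH(C)$ for every $\sigma<1$. This is the first assertion.

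If $\varphi(C)$ is convex, then $\varphi^{-1}$ is Lipschitz on it. So $\varphi(C)$ is closed, hence weakly closed, and by (\ref{lin}) the differential of $\varphi^{-1}$ is uniformly continuous. The first assertion now applies to both $\varphi$ and $\varphi^{-1}$.
\end{proof}

\section{Almost closed characteristics on convex hypersurfaces}
\label{secarc}

A map with unbounded differential may amplify the error term in Theorem \ref{orbits}. For case (iii) we therefore need exact characteristics, and we allow them not to close up. A {\em characteristic arc} on $\partial C$ is a curve whose velocity is a positive multiple of $Jn_C$, where $n_C$ is the outer unit normal.

\begin{prop}
\label{arcs}
Let $C\in\mathscr{C}$ have a boundary of class $C^2$. Then there are characteristic arcs $y_N:[0,1]\rightarrow\partial C$ such that, as $N\rightarrow\infty$,
\[
\|y_N(1)-y_N(0)\|\rightarrow0,\qquad0<\liminf\A(y_N)\leq\limsup\A(y_N)\leq\cH(C).
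\]
\end{prop}

\begin{proof}
Let $\rho B\subset C\subset\rho'B$, and let $\mu_C$ be the Minkowski gauge of $C$. The function $H_C:=\mu_C^2/2$ is of class $C^2$ away from the origin, and its Fenchel conjugate is $h_C^2/2$. Consider the convex set
\[
\mathcal{U}:=\Bigl\{u\in L^2([0,1],\HH)\ \Big|\ \int_0^1h_C(u)^2\,dt\leq1\Bigr\},
\]
and put $z_u(t):=J\int_0^tu$. For $u\in\mathcal{U}$ we have $\|u\|_2\leq1/\rho$, $\|z_u\|_\infty\leq1/\rho$ and $\A(z_u)\leq1/\rho^2$. Fix a large integer $N$, and for $p\in\HH$ set
\[
S_p(u):=\A(z_u)-N\|z_u(1)\|^2+(p,z_u(1)),\qquad f(p):=\sup_{\mathcal{U}}S_p .
\]
Testing with closed curves and using (\ref{known}), we see that $f\geq1/(4\cH(C))$.

\medskip
\noindent{\em Step 1: convergence of the endpoints.} The function $f$ is convex and Lipschitz. A continuous convex function on a Hilbert space is Fr\'echet differentiable on a dense set (see \cite{phe93}). Fix a point $p$ of differentiability with $\|p\|\leq1$, and put $w:=\nabla f(p)$. Let $(u_n)\subset\mathcal{U}$ be a maximizing sequence for $S_p$, and write $z_n:=z_{u_n}$. From $f(p+p')\geq S_p(u_n)+(p',z_n(1))$ we get
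\[
(p',z_n(1)-w)\leq f(p)-S_p(u_n)+o(\|p'\|),
\]
where the last term does not depend on $n$. Hence $z_n(1)\rightarrow w$ in norm. It follows that $\A(z_n)$ converges to $a:=f(p)+N\|w\|^2-(p,w)$, and
\begin{equation}
\label{aw}
\frac{1}{4\cH(C)}+N\|w\|^2-\|w\|\leq a\leq\frac{1}{\rho^2}.
\end{equation}
In particular, $w\rightarrow0$ as $N\rightarrow\infty$.

\medskip
\noindent{\em Step 2: the first order condition.} The $L^2$-gradient of $S_p$ at $u_n$ is the curve
\[
x_n:=z_n+\bar x_n,\qquad\bar x_n:=-\tfrac12z_n(1)-J\bigl(p-2Nz_n(1)\bigr).
\]
By Step 1, $x_n(0)=\bar x_n$ converges to some $\bar x$. As $S_p$ is a continuous quadratic polynomial, the inequality $S_p(u_n+s(u-u_n))\leq f(p)$ gives
\[
s\int_0^1(x_n,u-u_n)\,dt\leq f(p)-S_p(u_n)+O(s^2),
\]
uniformly in $n$, $u\in\mathcal{U}$ and $s\in[0,1]$. The supremum of $\int_0^1(x_n,u)\,dt$ over $\mathcal{U}$ is $m_n:=\|\mu_C(x_n)\|_2$. Therefore $m_n-\int_0^1(x_n,u_n)\,dt\rightarrow0$.

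On the other hand, $\int_0^1(x_n,u_n)\,dt=2\A(z_n)-(\bar x_n,Jz_n(1))$. So $m_n\rightarrow m:=2a-(\bar x,Jw)$. From $\|\bar x_n\|\leq\|x_n\|_2+\|z_n\|_2\leq\rho'm_n+1/\rho$ we get $|m-2a|\leq(\rho'm+1/\rho)\|w\|$. Together with (\ref{aw}), this yields
\begin{equation}
\label{m}
\frac{1}{2\cH(C)}\leq\liminf_{N\rightarrow\infty}m\leq\limsup_{N\rightarrow\infty}m<+\infty .
\end{equation}
From now on $N$ is so large that $m>0$. The non-negative functions
\[
\epsilon_n:=H_C(x_n)+\tfrac12h_C(m_nu_n)^2-(x_n,m_nu_n)
\]
have integral at most $m_n^2-m_n\int_0^1(x_n,u_n)\,dt$, so they tend to zero in $L^1$. By the Fenchel inequality,
\begin{equation}
\label{subgr}
(m_nu_n,v)\leq H_C(x_n+v)-H_C(x_n)+\epsilon_n\qquad\forall v\in\HH .
\end{equation}

\medskip
\noindent{\em Step 3: convergence of the curves.} We have $2\epsilon_n\geq(h_C(m_nu_n)-\mu_C(x_n))^2$ and $\dot x_n=Ju_n$. Hence $\rho\,m_n\|\dot x_n\|\leq\|x_n\|/\rho+\sqrt{2\epsilon_n}$. If $\bar x$ were zero, Gronwall's lemma would give $x_n\rightarrow0$ uniformly, contradicting $m>0$. So $\bar x\neq0$, and the problem
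\[
m\dot x=J\nabla H_C(x),\qquad x(0)=\bar x,
\]
has a unique solution. It exists on $[0,1]$, because it stays on a level set of $H_C$, where $\nabla H_C$ is bounded.

By compactness, $\|d^2H_C\|$ is bounded by some $\Lambda$ on the closed $2\eta$-neighborhood of $x([0,1])$, for some $\eta>0$. As long as $\|x_n-x\|\leq\eta$, inequality (\ref{subgr}) with $\|v\|=s\leq\eta$ gives
\[
\|m_n\dot x_n-J\nabla H_C(x_n)\|=\|m_nu_n-\nabla H_C(x_n)\|\leq\Lambda s+\epsilon_n/s .
\]
Choose $s=s_n\rightarrow0$ so slowly that $\epsilon_n/s_n\rightarrow0$ in $L^1$. Since $x_n(0)\rightarrow x(0)$, Gronwall's lemma shows that for large $n$ the bound $\|x_n-x\|\leq\eta$ persists on $[0,1]$, and that $x_n\rightarrow x$ uniformly.

Thus $x(1)-x(0)=w$, and the constant value of $\mu_C(x)$ is $m$. The curve $y_N:=x/m$ is a characteristic arc on $\partial C$ with $y_N(1)-y_N(0)=w/m$. By Euler's identity its action is $1/(2m)$. The proposition follows from (\ref{m}).
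\end{proof}

\section{Proof of Theorem \ref{uno}}
\label{secfin}

\noindent{\em Cases (i) and (ii).} Every map $\varphi$ which satisfies (i) or (ii) obeys
\begin{equation}
\label{final}
\cH(\varphi(B_r))\geq\cH(B_r)=\pi r^2 .
\end{equation}
In case (i) this is Theorem \ref{due}. In case (ii) it follows, after a translation, from Lemma \ref{hamii} and Proposition \ref{compare} by letting $\sigma\rightarrow1$.

The set $\varphi(B_r)$ is bounded and weakly closed, so it is weakly compact and $P\varphi(B_r)$ is compact. Given $\epsilon>0$, let $\hat\chi$ be the map of Lemma \ref{shadow} (b) for this set. It is weakly continuous, and its differential is bounded and uniformly continuous on $\varphi(B_r)$. Therefore $\hat\chi\circ\varphi$ satisfies the same condition, (i) or (ii), as $\varphi$. Applying (\ref{final}) to it, we get
\[
\pi r^2\leq\cH\bigl(\hat\chi(\varphi(B_r))\bigr)\leq\area(P\varphi(B_r))+\epsilon ,
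\]
and $\epsilon$ is arbitrary.

\medskip
\noindent{\em Case (iii).} We may assume that $\varphi(0)=0$. The convex set $C:=\varphi(B_r)$ is bounded because $\varphi$ is uniformly continuous, and closed because $\varphi^{-1}$ is. So $C\in\mathscr{C}$, and $\partial C=\varphi(\partial B_r)$ is of class $C^2$. The characteristics of $\partial C$ are the images of the circles $t\mapsto e^{tJ}z$ with $\|z\|=r$. They are simple closed curves of action $\pi r^2$.

Let $\rho B\subset C\subset\rho'B$. Then $(n_C(x),x)\geq\rho$ on $\partial C$. So the action increases along characteristics, and a characteristic arc $y$ has length at most $2\A(y)/\rho$. Writing $y=(y-y(0))+y(0)$ in the definition of the action, we find $\A(y)\leq\mathrm{diam}(y)\,(\A(y)/\rho+\rho'/2)$. Hence
\begin{equation}
\label{diam}
\mathrm{diam}(y)\geq\min\{\rho/2,\ \A(y)/\rho'\}.
\end{equation}

Suppose that $\cH(C)<\pi r^2$. Then for some $\epsilon>0$ and all large $N$, the arcs $y_N$ of Proposition \ref{arcs} have action in $[\epsilon,\pi r^2-\epsilon]$. So the endpoints of $y_N$ divide a closed characteristic into two arcs, each of action at least $\epsilon$. By (\ref{diam}), the diameters of both arcs are bounded away from zero.

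On the other hand, the distance between these endpoints tends to zero. By the uniform continuity of $\varphi^{-1}$, so does the distance between their preimages. These lie on a round circle of radius $r$, so the diameter of the shorter arc between them tends to zero. By the uniform continuity of $\varphi$, the same holds for its image, which is one of the two arcs above. This contradiction proves that $\cH(C)\geq\pi r^2$.

Finally, the bounded convex set $PC$ is contained in convex polygons whose area is arbitrarily close to its own. Lemma \ref{shadow} (a) gives $\area(PC)\geq\cH(C)\geq\pi r^2$. \qed

\begin{thebibliography}{CKSTT05}

\bibitem[Abb26]{abb26} A.~Abbondandolo, \emph{A symplectic Hilbert hotel}, arXiv:2611.29607.

\bibitem[AM15]{am15} A.~Abbondandolo and P.~Majer, \emph{A non-squeezing theorem for convex symplectic images of the Hilbert ball}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1469--1506. Statements are numbered as in arXiv:1405.3200.

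\bibitem[BC11]{bc11} H.~H. Bauschke and P.~L. Combettes, \emph{Convex analysis and monotone operator theory in Hilbert spaces}, Springer, 2011.

\bibitem[BR79]{br79} V.~Benci and P.~H. Rabinowitz, \emph{Critical point theorems for indefinite functionals}, Invent. Math. \textbf{52} (1979), 241--273.

\bibitem[Bou94]{bou94} J.~Bourgain, \emph{Approximation of solutions of the cubic nonlinear Schr\"odinger equations by finite-dimensional equations and nonsqueezing properties}, Internat. Math. Res. Notices (1994), 79--88.

\bibitem[CKSTT05]{ckstt05} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Symplectic nonsqueezing of the Korteweg-de Vries flow}, Acta Math. \textbf{195} (2005), 197--252.

\bibitem[Eke74]{eke74} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem[Eke78]{eke78} I.~Ekeland, \emph{The Hopf-Rinow theorem in infinite dimension}, J. Differential Geom. \textbf{13} (1978), 287--301.

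\bibitem[EH89]{eh89} I.~Ekeland and H.~Hofer, \emph{Symplectic topology and Hamiltonian dynamics}, Math. Z. \textbf{200} (1989), 355--378.

\bibitem[Gro85]{gro85} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[KVZ16]{kvz16} R.~Killip, M.~Visan and X.~Zhang, \emph{Finite-dimensional approximation and non-squeezing for the cubic nonlinear Schr\"odinger equation on $\R^2$}, arXiv:1606.07738.

\bibitem[KS98]{ks98} W.~Kryszewski and A.~Szulkin, \emph{Generalized linking theorem with an application to a semilinear Schr\"odinger equation}, Adv. Differential Equations \textbf{3} (1998), 441--472.

\bibitem[Kuk95]{kuk95} S.~B. Kuksin, \emph{Infinite-dimensional symplectic capacities and a squeezing theorem for Hamiltonian PDE's}, Comm. Math. Phys. \textbf{167} (1995), 531--552.

\bibitem[LL86]{ll86} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. \textbf{55} (1986), 257--266.

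\bibitem[MW89]{mw89} J.~Mawhin and M.~Willem, \emph{Critical point theory and Hamiltonian systems}, Springer, 1989.

\bibitem[Phe93]{phe93} R.~R. Phelps, \emph{Convex functions, monotone operators and differentiability}, 2nd ed., Lecture Notes in Math. 1364, Springer, 1993.

\bibitem[Rig19]{rig19} L.~Rigolli, \emph{An alternative proof of infinite dimensional Gromov's non-squeezing for compact perturbations of linear maps}, arXiv:1910.13151.

\bibitem[Sik90]{sik90} J.-C. Sikorav, \emph{Syst\`emes hamiltoniens et topologie symplectique}, lecture notes, Universit\`a di Pisa, 1990.

\bibitem[Str90]{str90} M.~Struwe, \emph{Existence of periodic solutions of Hamiltonian systems on almost every energy surface}, Bol. Soc. Brasil. Mat. \textbf{20} (1990), 49--58.

\bibitem[ST14a]{st14} A.~Sukhov and A.~Tumanov, \emph{Symplectic non-squeezing in Hilbert space and discrete Schr\"odinger equations}, arXiv:1411.3989.

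\bibitem[ST14b]{st14b} A.~Sukhov and A.~Tumanov, \emph{Pseudoholomorphic discs and symplectic structures in Hilbert space}, arXiv:1411.3993.

\end{thebibliography}

\end{document}
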